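\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,times,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tV}{\widetilde{\mathcal{V}}^1}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hbG}{\widehat{\beta}_\Gamma}
\newcommand{\dn}{\partial_{\mathbf{n}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bphi}{\bm{\varphi}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bpi}{\bm{\pi}}
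\newcommand{\bff}{\bm{f}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bw}{\bm{w}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\one}{\bm{1}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{The Cahn--Hilliard equation with kinetic rate dependent dynamic\\
boundary conditions and non-smooth potentials:\\
A short proof of well-posedness and asymptotic limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the well-posedness theorem of Lv and Wu for the bulk--surface Cahn--Hilliard system with a finite kinetic rate and two maximal monotone graphs. The potentials are never regularized. The solution is a gradient flow in a dual Hilbert space, and at almost every time it minimizes a convex functional. We compare this minimizer with the image of a small perturbation of it under a scalar resolvent. This yields square integrability of the Laplacian in the bulk, and then on the boundary, directly from an elementary inequality. The same stationary estimate gives strong solutions. It also reduces the limits of vanishing surface diffusion and of zero or infinite kinetic rate to a single argument, in which the two parameters may vary together.
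\end{abstract}

\tableofcontents

\section{Introduction}

The Cahn--Hilliard equation \cite{CH} models phase separation in a binary mixture. If the wall of the container takes part in the process, it carries its own free energy and chemical potential, and the bulk equation is coupled to a second Cahn--Hilliard equation on the wall.

\subsection{Model description}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with $C^2$ boundary $\Gamma$. For $T\in(0,\infty)$ put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. Problem $(S_{L,\delta})$ reads
\begin{align*}
&\partial_t\varphi=\Delta\mu,\qquad \mu=-\Delta\varphi+\xi+\pi(\varphi)-f,\qquad \xi\in\beta(\varphi)&&\text{in }Q,\\
&\partial_t\psi=\Delta_\Gamma\theta-\dn\mu,\qquad \theta=\dn\varphi-\delta\Delta_\Gamma\psi+\xi_\Gamma+\pi_\Gamma(\psi)-f_\Gamma,\qquad \xi_\Gamma\in\beta_\Gamma(\psi)&&\text{on }\Sigma,\\
&\varphi=\psi,\qquad L\dn\mu=\theta-\mu&&\text{on }\Sigma,
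\end{align*}
with $(\varphi,\psi)(0)=(\varphi_0,\psi_0)$. Here $\varphi,\psi$ are the phase fields and $\mu,\theta$ the chemical potentials. The graphs $\beta,\beta_\Gamma$ are maximal monotone and the functions $\pi,\pi_\Gamma$ are Lipschitz, so polynomial, logarithmic and double-obstacle potentials are all included. The parameter $\delta\ge0$ is the surface diffusion coefficient and $1/L$ is the kinetic rate. For $L=\infty$ the last boundary condition means $\dn\mu=0$.

\subsection{Related literature}

The cases $L=0$, $L=\infty$ and $0<L<\infty$ were introduced in \cite{GMS}, \cite{LW} and \cite{KLLM}, respectively. For regular potentials, the gradient flow structure is used in \cite{GK,KLLM} through a time discretization. For general graphs, the cases $L=0$ and $L=\infty$ are treated in \cite{CF,CFW}, and the corresponding limits $\delta\to0$ in \cite{CFS1,CFS2}.

The theorems we prove are due to Lv and Wu \cite{LvWu}, who treat $0<L<\infty$ with general graphs. Following \cite{CF}, they add viscosity and replace both graphs by Yosida approximations. They solve the resulting problem by the theory of doubly nonlinear inclusions \cite{CV} and a fixed point argument, derive a chain of uniform estimates, and conclude by compactness.

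The later proofs known to us also approximate the potentials. Knopf and Stange \cite{KS} treat a more general convective system by Yosida regularization, starting from their existence theory for regular potentials. Giorgini, Knopf and Stange \cite{GKS} identify the subdifferential of the convex bulk--surface energy for potentials of logarithmic type, again by Moreau--Yosida regularization. Viscosity and Yosida approximation are also used for a related transmission problem in \cite{CFL}.

\subsection{Goal of the paper}

We prove Theorems 2.1--2.7 of \cite{LvWu} without an approximating problem. The existence proof has three parts.
\begin{itemize}
\item[(1)] The textbook theorem on gradient flows in Hilbert spaces gives a curve which, at almost every time, minimizes a convex functional under a mass constraint.
\item[(2)] The multiplier of this constraint is the slope of a convex function of one real variable. It is bounded by comparison with two constants (Lemma \ref{lem:mass}).
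\item[(3)] An unconstrained minimizer $\varphi$ is compared with $(\mathrm{Id}+\tau\beta)^{-1}(\varphi+\tau v)$. The first order term in $\tau$ bounds $\Delta\varphi$ in $L^2$. A cut-off then separates the boundary from the bulk, and the same comparison works on $\Gamma$ (Proposition \ref{prop:key}).
\end{itemize}
The abstract theorem in (1) takes the place of \cite{CV} and provides only a variational inequality. The difficulties specific to the problem, namely the mass constraint and the interaction of two different graphs, are resolved in (2) and (3). These two steps are stationary and do not involve $L$. Therefore they apply to every weak solution, and they can be reused for strong solutions and for all the limits. Apart from the abstract theorem, we use only standard facts on Sobolev spaces, monotone graphs and linear elliptic equations.

Several ideas come from earlier work. Viewing the Cahn--Hilliard equation as a subdifferential flow in a dual space goes back to \cite{KNP}; see also \cite{AW}. That regularity follows when a resolvent does not increase the Dirichlet energy is the principle behind \cite{BS} and \cite[Theorem 4.4]{Br}, where it is applied to an approximate equation. Competitors obtained by moving a minimizer along an auxiliary flow appear in \cite{MMS,LMTV}. The domination condition, and the order in which we estimate (bulk, normal derivative, boundary), are those of \cite{CC}. The continuous dependence and difference quotient arguments are the usual ones \cite{CF,LvWu}. In the limits, we take the lower semicontinuity argument for $\delta\to0$ from \cite{CFS1} and the control of the two means for $L\to\infty$ from \cite{LvWu}. Our contribution is the direct argument in (3) and its combination with (1) and (2).

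\medskip
\textbf{Plan of the paper.} Section \ref{sec2} contains the assumptions and statements. Well-posedness is proved in Section \ref{sec3} and the limits in Section \ref{sec4}. The quoted results are stated in the Appendix.

\section{Main results}\label{sec2}

\subsection{Preliminaries}

Let $H=L^2(\Omega)$, $H_\Gamma=L^2(\Gamma)$, $V=H^1(\Omega)$ and $V_\Gamma=H^1(\Gamma)$. Bold letters denote pairs, for instance $\by=(y,y_\Gamma)$, $\bphi=(\varphi,\psi)$, $\bmu=(\mu,\theta)$, $\bpi(\bphi)=(\pi(\varphi),\pi_\Gamma(\psi))$ and $\one=(1,1)$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ without subscript refer to $\cL=H\times H_\Gamma$. We set
\[
\cH^k=H^k(\Omega)\times H^k(\Gamma),\qquad \cV^k=\{\by\in\cH^k:\ y|_\Gamma=y_\Gamma\},\qquad \tV=\{(y,y|_\Gamma):\ y\in V\},
\]
the last space having the norm of $V$. The mean values over $\Omega$ and $\Gamma$ are $\langle\cdot\rangle_\Omega$ and $\langle\cdot\rangle_\Gamma$, and $m(\by)=(\by,\one)/(|\Omega|+|\Gamma|)$. Define
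\begin{align*}
a_L(\by,\bz)&=(\nabla y,\nabla z)_H+(\nabla_\Gamma y_\Gamma,\nabla_\Gamma z_\Gamma)_{H_\Gamma}+L^{-1}(y-y_\Gamma,z-z_\Gamma)_{H_\Gamma},\\
b_\delta(\by,\bz)&=(\nabla y,\nabla z)_H+\delta(\nabla_\Gamma y_\Gamma,\nabla_\Gamma z_\Gamma)_{H_\Gamma}.
\end{align*}
The last term of $a_L$ is omitted if $L\in\{0,\infty\}$. We abbreviate $a_L[\by]=a_L(\by,\by)$, and likewise for $b_\delta$. The Poincar\'e and trace inequalities in $\Omega$ give
\begin{equation}\label{poinc}
\|\by-m(\by)\one\|\le\|\by-\langle y\rangle_\Omega\one\|\le C\big(\|\nabla y\|_H+\|y-y_\Gamma\|_{H_\Gamma}\big),\qquad \by\in V\times H_\Gamma.
\end{equation}
In particular, $\|\by-m(\by)\one\|_{\cH^1}^2\le C(1+L)a_L[\by]$ for $0<L<\infty$.

For such $L$, let $W=\{\bw\in(\cH^1)':\langle\bw,\one\rangle=0\}$. By the Riesz theorem, each $\bw\in W$ determines a unique $\fS\bw\in\cH^1$ with $m(\fS\bw)=0$ and $a_L(\fS\bw,\by)=\langle\bw,\by\rangle$ for all $\by\in\cH^1$. The product $(\bw_1,\bw_2)_*=a_L(\fS\bw_1,\fS\bw_2)$ makes $W$ a Hilbert space, and
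\begin{equation}\label{dual}
|\langle\bw,\by\rangle|\le\|\bw\|_*\,a_L[\by]^{1/2},\qquad \bw\in W,\ \by\in\cH^1.
\end{equation}
The term with $L^{-1}$ vanishes on $\cV^1$, so $\|\bw\|_{(\cV^1)'}\le\|\bw\|_*$. Ehrling's lemma for $\tV\Subset\cL\hookrightarrow(\cV^1)'$ and \eqref{poinc} therefore give, for each $\gamma>0$, a constant $C_\gamma$ independent of $L$ such that
\begin{equation}\label{interp}
\|\bw\|^2\le\gamma\|\nabla w\|_H^2+C_\gamma\|\bw\|_*^2,\qquad \bw\in\tV\cap W.
\end{equation}

\subsection{Problem setting}

The assumptions are those of \cite{LvWu}.
\begin{description}
\item[(A1)] $\beta=\partial\hb$ and $\beta_\Gamma=\partial\hbG$, where $\hb,\hbG:\R\to[0,\infty]$ are convex, lower semicontinuous and vanish at $0$.
\item[(A2)] $D(\beta_\Gamma)\subseteq D(\beta)$, and $|\beta^\circ|\le\varrho|\beta_\Gamma^\circ|+c_0$ on $D(\beta_\Gamma)$ for some $\varrho,c_0>0$. Here ${}^\circ$ denotes the minimal section.
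\item[(A3)] $\pi=\widehat\pi'$ and $\pi_\Gamma=\widehat\pi_\Gamma'$ are Lipschitz on $\R$. We denote a common Lipschitz constant by $K$.
\item[(A4)] $\bff\in L^2(0,T;\cV^1)$.
\item[(A5)] $\bphi_0\in\cV^1$, $\hb(\varphi_0)\in L^1(\Omega)$, $\hbG(\psi_0)\in L^1(\Gamma)$, and $\langle\varphi_0\rangle_\Omega,\langle\psi_0\rangle_\Gamma$ lie in $I_\Gamma:=\operatorname{int}D(\beta_\Gamma)$.
\end{description}
Since $I_\Gamma$ is an interval, (A5) implies $m(\bphi_0)\in I_\Gamma$. The parts of the energy are
\[
B(\bz)=\int_\Omega\hb(z)+\int_\Gamma\hbG(z_\Gamma),\qquad
\Psi_\delta(\bz)=\tfrac12b_\delta[\bz]+B(\bz),\qquad
\Pi(\bz)=\int_\Omega\widehat\pi(z)+\int_\Gamma\widehat\pi_\Gamma(z_\Gamma).
\]
Put $\cV_\delta=\cV^1$ for $\delta>0$ and $\cV_0=\tV$. By \eqref{interp} we can fix $\kappa>0$, depending only on $K$ and $\Omega$, such that
\begin{equation}\label{kappa}
q(\bw):=b_\delta[\bw]-K\|\bw\|^2+\kappa\|\bw\|_*^2\ \ge\ \tfrac12b_\delta[\bw]+\|\bw\|^2+\|\bw\|_*^2,\qquad \bw\in\cV_\delta\cap W.
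\end{equation}
Finally, let $\cH_L=\cH^1$ for $0<L\le\infty$ and $\cH_0=\cV^1$.

\begin{definition}\label{def}
Let $L\in[0,\infty]$, $\delta\in[0,\infty)$ and $\bff\in L^2(0,T;\cL)$. A \emph{weak solution} of $(S_{L,\delta})$ is a triplet $(\bphi,\bmu,\bxi)$ with
\[
\bphi\in H^1(0,T;\cH_L')\cap L^\infty(0,T;\cV_\delta),\qquad \bmu\in L^2(0,T;\cH_L),\qquad \Delta\varphi,\ \xi\in L^2(Q),
\]
such that $\bphi(0)=\bphi_0$ and, for almost every $t$,
\begin{align}
&\langle\partial_t\bphi,\by\rangle+a_L(\bmu,\by)=0&&\text{for all }\by\in\cH_L,\label{w1}\\
&\mu=-\Delta\varphi+\xi+\pi(\varphi)-f,\quad \xi\in\beta(\varphi)&&\text{a.e. in }\Omega,\label{w2}\\
&\theta=\dn\varphi-\delta\Delta_\Gamma\psi+\xi_\Gamma+\pi_\Gamma(\psi)-f_\Gamma&&\text{on }\Gamma.\label{w3}
\end{align}
If $\delta>0$, we require $\bphi\in L^2(0,T;\cV^2)$, $\xi_\Gamma\in L^2(\Sigma)$ and $\xi_\Gamma\in\beta_\Gamma(\psi)$ a.e. on $\Sigma$. If $\delta=0$, we require $\xi_\Gamma\in L^2(0,T;H^{-1/2}(\Gamma))$, we read \eqref{w3} in $H^{-1/2}(\Gamma)$, and we ask that
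\begin{equation}\label{w4}
\int_\Sigma\hbG(\psi)+\int_0^T\langle\xi_\Gamma,\zeta-\psi\rangle\dd t\le\int_\Sigma\hbG(\zeta)\qquad\text{for all }\zeta\in L^2(0,T;H^{1/2}(\Gamma)).
\end{equation}
\end{definition}

The phase field of a weak solution lies in $C([0,T];\cL)\cap C_w([0,T];\cV_\delta)$, and the choice $\by=\one$ shows that $m(\bphi(t))=m(\bphi_0)$. By Green's formula, Definition \ref{def} combines Definitions 2.1 and 2.3--2.5 of \cite{LvWu}. For $L=0$ we take the time derivative in the dual of the test space $\cV^1$, as in \cite{CF}. This is how we read \cite[Definition 2.4]{LvWu}, in agreement with the convergence asserted in Theorem 2.6 there.

\subsection{Statement of results}

Assumptions (A1)--(A3) hold throughout.

\begin{theorem}[Existence]\label{thm:ex}
Let $L,\delta\in(0,\infty)$ and assume {\rm(A4)}, {\rm(A5)}. Then $(S_{L,\delta})$ has a weak solution.
\end{theorem}

We measure differences of sources by $|\bg|_\delta=\sup\{(\bg,\bw):\bw\in\cV_\delta\cap W,\ b_\delta[\bw]\le1\}$. By \eqref{poinc}, $|\bg|_\delta\le C\|\bg\|_{(\tV)'}\le C\|\bg\|$ for all $\delta\ge0$. For fixed $\delta>0$ we also have $|\bg|_\delta\le C_\delta\|\bg\|_{(\cV^1)'}$.

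\begin{theorem}[Continuous dependence]\label{thm:cd}
Let $L\in(0,\infty)$ and $\delta\in[0,\infty)$. Consider two weak solutions with data $(\bphi_{0,i},\bff_i)$, $i=1,2$, such that $m(\bphi_{0,1})=m(\bphi_{0,2})$. Then, for all $t\in[0,T]$,
\[
\|\bphi_1(t)-\bphi_2(t)\|_*^2+\int_0^tb_\delta[\bphi_1-\bphi_2]\dd s\le C\Big(\|\bphi_{0,1}-\bphi_{0,2}\|_*^2+\int_0^t|\bff_1-\bff_2|_\delta^2\dd s\Big),
\]
where $C$ depends only on $K$, $\Omega$ and $T$.
\end{theorem}

For strong solutions we add two assumptions.
\begin{description}
\item[(A6)] $\bff\in H^1(0,T;\cL)$.
\item[(A7)] $\bphi_0\in\cV^2$, and there is $\bxi_0\in\cL$ with $\xi_0\in\beta(\varphi_0)$ and $\xi_{\Gamma,0}\in\beta_\Gamma(\psi_0)$ a.e., such that
\[
\bmu_0:=(-\Delta\varphi_0,\ \dn\varphi_0-\delta\Delta_\Gamma\psi_0)+\bxi_0+\bpi(\bphi_0)-\bff(0)\in\cH^1.
\]
\end{description}
In \cite{LvWu}, this expression is assumed to be bounded in $\cH^1$ as $\varepsilon\to0$ when $\bxi_0$ is replaced by the Yosida approximations $\bm\beta_\varepsilon(\bphi_0)$. That implies (A7): take for $\bxi_0$ a weak limit point of $\bm\beta_\varepsilon(\bphi_0)$ in $\cL$.

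\begin{theorem}[Strong solutions]\label{thm:strong}
Let $L,\delta\in(0,\infty)$ and assume {\rm(A4)--(A7)}. Then every weak solution satisfies
\begin{gather*}
\bphi\in W^{1,\infty}(0,T;(\cH^1)')\cap H^1(0,T;\cV^1)\cap L^\infty(0,T;\cV^2),\\
\bmu\in L^\infty(0,T;\cH^1)\cap L^2(0,T;\cH^2),\qquad \bxi\in L^\infty(0,T;\cL),
\end{gather*}
and all equations of $(S_{L,\delta})$ hold almost everywhere.
\end{theorem}

\begin{remark}
For $0<L<\infty$, Theorem \ref{thm:cd} shows that $\bphi$ is unique. By \eqref{w1}--\eqref{w3}, $\bmu$ and $\bxi$ are then unique up to a common additive function of time, which vanishes if $\beta$ is single-valued. More cannot be expected. If $\hb=\hbG=|\cdot|$ and $\bpi$, $\bff$, $\bphi_0$ vanish, then $\bphi=0$, $\bmu=\bxi=c\one$ is a solution for every $c\in[-1,1]$.
\end{remark}

\begin{theorem}[Asymptotic limits]\label{thm:lim}
Let $(L_n,\delta_n)\in(0,\infty)^2$ converge to $(L,\delta)\in[0,\infty]\times[0,\infty)$. If $L=\infty$, let $\Gamma$ be connected. Suppose that the data $(\bphi_{0,n},\bff_n)$ satisfy {\rm(A4)}, {\rm(A5)} and
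\[
\sup_n\Psi_{\delta_n}(\bphi_{0,n})<\infty,\qquad \bphi_{0,n}\rightharpoonup\bphi_0\ \text{ in }\tV,\qquad \bff_n\rightharpoonup\bff\ \text{ in }L^2(0,T;\cV^1),
\]
with $\langle\varphi_0\rangle_\Omega,\langle\psi_0\rangle_\Gamma\in I_\Gamma$. Let $(\bphi_n,\bmu_n,\bxi_n)$ be any weak solutions of $(S_{L_n,\delta_n})$ with these data. Then
\begin{equation}\label{jump}
\|\theta_n-\mu_n\|_{L^2(\Sigma)}\le C\sqrt{L_n}.
\end{equation}
Moreover, there is a weak solution $(\bphi,\bmu,\bxi)$ of $(S_{L,\delta})$ with data $(\bphi_0,\bff)$ such that, along a subsequence,
\begin{align*}
&\bphi_n\to\bphi&&\text{strongly in }C([0,T];\cL),\text{ weakly star in }H^1(0,T;\cH_L')\cap L^\infty(0,T;\cV_\delta),\\
&\bmu_n\rightharpoonup\bmu&&\text{in }L^2(0,T;\cH^1),\\
&\Delta\varphi_n\rightharpoonup\Delta\varphi,\ \ \xi_n\rightharpoonup\xi&&\text{in }L^2(Q).
\end{align*}
If $\delta>0$, then also $\bphi_n\rightharpoonup\bphi$ in $L^2(0,T;\cV^2)$ and $\xi_{\Gamma,n}\rightharpoonup\xi_\Gamma$ in $L^2(\Sigma)$. If $\delta=0$, then $\delta_n\bphi_n\to0$ in $L^\infty(0,T;\cV^1)$, and
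\[
\xi_{\Gamma,n}\rightharpoonup\xi_\Gamma\ \text{ in }L^2(0,T;V_\Gamma'),\qquad
\xi_{\Gamma,n}-\delta_n\Delta_\Gamma\psi_n\rightharpoonup\xi_\Gamma\ \text{ in }L^2(0,T;H^{-1/2}(\Gamma)).
\]
\end{theorem}

\begin{remark}
In the numbering of the arXiv version of \cite{LvWu}, our Theorems \ref{thm:ex} and \ref{thm:strong} are Theorems 2.1 and 2.3. Our Theorem \ref{thm:cd} gives Theorems 2.2 and 2.5, and our Theorem \ref{thm:lim} gives Theorems 2.4, 2.6 and 2.7. Connectedness of $\Gamma$ is implicit in \cite{LvWu}, where the Poincar\'e inequality on $\Gamma$ is used. The extra hypothesis $\pi,\pi_\Gamma\in W^{1,\infty}(\R)$ of Theorem 2.7 there is not needed. We do not address the supplementary results of that paper, such as the error estimate for its approximation scheme and the refinements for graphs of equal growth.
\end{remark}

\section{Well-posedness}\label{sec3}

\subsection{The stationary problem}

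We begin with inequalities between real numbers. Let $j$ be $\hb$ or $\hbG$, and let $\tau>0$. The resolvent $(\mathrm{Id}+\tau\partial j)^{-1}$ is nondecreasing, $1$-Lipschitz and fixes $0$. We denote it by $J_\tau$ for $j=\hb$ and by $J_\tau^\Gamma$ for $j=\hbG$.

Let $r\in\dom j$, $v\in\R$ and $w=(\mathrm{Id}+\tau\partial j)^{-1}(r+\tau v)$. Then $v-(w-r)/\tau\in\partial j(w)$, so
\begin{equation}\label{s1}
j(w)-j(r)\le v(w-r)-(w-r)^2/\tau.
\end{equation}
Maximizing a quadratic in $w-r$, we obtain
\begin{equation}\label{s2}
j(w)-j(r)-g(w-r)\le\tfrac\tau4(v-g)^2\qquad\text{for all }g\in\R.
\end{equation}

Next, let $r\in\dom\hbG$ and let $w$ lie between $0$ and $r$. Integrating (A2) between $w$ and $r$ gives
\begin{equation}\label{s3}
\hb(r)-\hb(w)\le\varrho\big(\hbG(r)-\hbG(w)\big)+c_0|r-w|;\qquad\text{in particular,}\quad \hb(r)\le\varrho\hbG(r)+c_0|r|.
\end{equation}
For $w=J_\tau r$, inequality \eqref{s3} and inequality \eqref{s1} with $v=0$ yield $\varrho(\hbG(w)-\hbG(r))\le c_0|w-r|-(w-r)^2/\tau$. Hence
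\begin{equation}\label{s4}
\hbG(J_\tau r)-\hbG(r)-g(J_\tau r-r)\le\tfrac{\tau}{4\varrho}(c_0+\varrho|g|)^2\qquad\text{for all }g\in\R.
\end{equation}

\begin{proposition}\label{prop:key}
Let $\delta>0$ and $\bg\in\cL$, and let $\bphi$ minimize $\Psi_\delta-(\bg,\cdot)$ over $\cV^1$. Then $\bphi\in\cV^2$,
\[
\xi:=g+\Delta\varphi\in\beta(\varphi)\ \text{ a.e. in }\Omega,\qquad
\xi_\Gamma:=g_\Gamma-\dn\varphi+\delta\Delta_\Gamma\psi\in\beta_\Gamma(\psi)\ \text{ a.e. on }\Gamma,
\]
and
\begin{equation}\label{est}
\|\Delta\varphi\|_H+\|\xi\|_H\le C(1+\|\bg\|),\qquad
\|\bphi\|_{\cH^2}+\|\xi_\Gamma\|_{H_\Gamma}\le C_\delta(1+\|\bg\|+\|\bphi\|_{\cV^1}).
\end{equation}
Here $C$ is independent of $\delta$, and $C_\delta$ is locally bounded for $\delta\in(0,\infty)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the bulk estimate.} Let $v\in C_c^\infty(\Omega)$ and $\bz=(J_\tau(\varphi+\tau v),J_\tau\psi)\in\cV^1$. Since $J_\tau$ is $1$-Lipschitz,
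\[
b_\delta[\bz]\le b_\delta[\bphi]+2\tau(\nabla\varphi,\nabla v)_H+\tau^2\|\nabla v\|_H^2.
\]
Compare $\bphi$ with $\bz$, using \eqref{s2} in $\Omega$ and \eqref{s4} on $\Gamma$. Dividing by $\tau$ and letting $\tau\to0$, we get
\[
-(\nabla\varphi,\nabla v)_H\le\tfrac14\|v-g\|_H^2+\tfrac1{4\varrho}\big\|c_0+\varrho|g_\Gamma|\big\|_{H_\Gamma}^2.
\]
The supremum over $v$ with $\|v\|_H=1+\|\bg\|$ gives $\Delta\varphi\in H$ and the first bound in \eqref{est}. As $\psi\in V_\Gamma$, Lemma \ref{lem:ell}(a) shows that $h:=g_\Gamma-\dn\varphi$ belongs to $H_\Gamma$, with $\|h\|_{H_\Gamma}\le C(1+\|\bg\|+\|\bphi\|_{\cV^1})$.

\emph{Step 2: separating the bulk from the boundary.} Since $B$ is convex, minimality implies
\[
b_\delta(\bphi,\bz-\bphi)+B(\bz)-B(\bphi)\ge(\bg,\bz-\bphi)\qquad\text{for all }\bz\in\cV^1.
\]
Replace $\bz$ by $\bphi+\chi(\bz-\bphi)$, where $\chi:\overline\Omega\to[0,1]$ is Lipschitz. Green's formula and convexity give
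\begin{multline}\label{loc}
\int_\Omega\chi\big[\hb(z)-\hb(\varphi)-\xi(z-\varphi)\big]+\int_\Gamma\chi\big[\hbG(z_\Gamma)-\hbG(\psi)-h(z_\Gamma-\psi)\big]\\
+\delta\big(\nabla_\Gamma\psi,\nabla_\Gamma(\chi(z_\Gamma-\psi))\big)_{H_\Gamma}\ge0,
\end{multline}
where the boundary terms are absent if $\chi|_\Gamma=0$. Take $\chi\in C_c^\infty(\Omega)$ and $\bz=r\one$ with $r\in\dom\hb$. Then $\hb(r)-\hb(\varphi)\ge\xi(r-\varphi)$ a.e. in $\Omega$. Since $\hb$ is continuous on its domain, countably many $r$ suffice to conclude that $\xi\in\beta(\varphi)$ a.e.

Now take $\chi=(1-k\operatorname{dist}(\cdot,\Gamma))^+$ and let $k\to\infty$. If $B(\bz)<\infty$, the bulk integral in \eqref{loc} tends to zero. Thus, for all $\bz\in\cV^1$ with $B(\bz)<\infty$,
\begin{equation}\label{surf}
\int_\Gamma\big[\hbG(z_\Gamma)-\hbG(\psi)-h(z_\Gamma-\psi)\big]+\delta\big(\nabla_\Gamma\psi,\nabla_\Gamma(z_\Gamma-\psi)\big)_{H_\Gamma}\ge0.
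\end{equation}

\emph{Step 3: the boundary estimate.} Let $\bm v\in\cV^1$ and $\bz=(J_\tau^\Gamma(\varphi+\tau v),J_\tau^\Gamma(\psi+\tau v_\Gamma))$. Inequality \eqref{s2} with $r=g=0$ says that $\hbG(J_\tau^\Gamma s)\le s^2/(4\tau)$, so $B(\bz)<\infty$ by \eqref{s3}. Moreover,
\[
2\big(\nabla_\Gamma\psi,\nabla_\Gamma(z_\Gamma-\psi)\big)_{H_\Gamma}\le\|\nabla_\Gamma z_\Gamma\|_{H_\Gamma}^2-\|\nabla_\Gamma\psi\|_{H_\Gamma}^2\le2\tau(\nabla_\Gamma\psi,\nabla_\Gamma v_\Gamma)_{H_\Gamma}+O(\tau^2).
\]
Insert $\bz$ in \eqref{surf}, use \eqref{s2}, divide by $\tau$ and let $\tau\to0$. The result is
\[
-\delta(\nabla_\Gamma\psi,\nabla_\Gamma v_\Gamma)_{H_\Gamma}\le\tfrac14\|v_\Gamma-h\|_{H_\Gamma}^2\qquad\text{for all }v_\Gamma\in V_\Gamma.
\]
Hence $\Delta_\Gamma\psi\in H_\Gamma$ and $\delta\|\Delta_\Gamma\psi\|_{H_\Gamma}\le\|h\|_{H_\Gamma}$. Lemma \ref{lem:ell}(b) gives $\psi\in H^2(\Gamma)$, then $\varphi\in H^2(\Omega)$, and the second bound in \eqref{est}.

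Finally, insert $\bz=\bphi+\chi(r\one-\bphi)$ with $r\in\dom\hbG$ in \eqref{surf}. This gives $\int_\Gamma\chi[\hbG(r)-\hbG(\psi)-\xi_\Gamma(r-\psi)]\ge0$ for every Lipschitz $\chi$ with values in $[0,1]$. As in Step 2, $\xi_\Gamma\in\beta_\Gamma(\psi)$ a.e.
\end{proof}

\begin{lemma}[The mass constraint]\label{lem:mass}
Let $\delta>0$ and $m_0\in I_\Gamma$.
\begin{itemize}
\item[\rm(a)] There is a Borel function $\Lambda:\cL\to\R$ with the following property. If $\bphi$ minimizes $\Psi_\delta-(\bg,\cdot)$ over $\{\bz\in\cV^1:m(\bz)=m_0\}$, then it minimizes $\Psi_\delta-(\bg+\Lambda(\bg)\one,\cdot)$ over $\cV^1$.
\item[\rm(b)] If $\lambda\in\R$ and $\bphi$ is a minimizer of $\Psi_\delta-(\bg+\lambda\one,\cdot)$ over $\cV^1$ with $m(\bphi)=m_0$, then
\[
|\lambda|\le C\big(1+\|\bg\|(1+\|\bphi\|)\big).
\]
The constant is independent of $\delta$ and locally uniform in $m_0\in I_\Gamma$.
\end{itemize}
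\end{lemma}

\begin{proof}
(a) Let $p_{\bg}(r)=\inf\{\Psi_\delta(\bz)-(\bg,\bz):\bz\in\cV^1,\ m(\bz)=r\}$. This function of $r$ is convex, and it exceeds $-\infty$ by \eqref{poinc}. It is finite on $I_\Gamma$ because $B(r\one)<\infty$ there. Define $\Lambda(\bg)$ as its right derivative at $m_0$, divided by $|\Omega|+|\Gamma|$. For every $\bz\in\cV^1$,
\[
\Psi_\delta(\bz)-(\bg,\bz)\ge p_{\bg}(m(\bz))\ge p_{\bg}(m_0)+\Lambda(\bg)(\one,\bz-\bphi)=\Psi_\delta(\bphi)-(\bg,\bphi)+\Lambda(\bg)(\one,\bz-\bphi).
\]
For fixed $r\in I_\Gamma$, the map $\bg\mapsto p_{\bg}(r)$ is an infimum of continuous functions, hence Borel. So is $\Lambda$, being a limit of difference quotients.

(b) Choose $\eta>0$ with $m_0\pm\eta\in I_\Gamma$ and compare $\bphi$ with $\bz_\pm=(m_0\pm\eta)\one$. Since $\Psi_\delta\ge0$, we get $\pm\lambda\eta(|\Omega|+|\Gamma|)\le B(\bz_\pm)+\|\bg\|\,\|\bz_\pm-\bphi\|$.
\end{proof}

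\subsection{Existence of weak solutions}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
\emph{Step 1: the gradient flow.} On $W$ define
\[
\cE(\bw)=\Psi_\delta(\bphi_0+\bw)+\Pi(\bphi_0+\bw)+\tfrac\kappa2\|\bw\|_*^2\quad\text{if }\bw\in\cV^1,\qquad \cE(\bw)=\infty\quad\text{otherwise}.
\]
Then $\cE(0)<\infty$, and on $\cV^1\cap W$ we have
\[
\cE(\bw)=\tfrac12q(\bw)+B(\bphi_0+\bw)+\big[\Pi(\bphi_0+\bw)+\tfrac K2\|\bw\|^2\big]+b_\delta(\bphi_0,\bw)+\tfrac12b_\delta[\bphi_0].
\]
Every term is convex, by \eqref{kappa} and (A3). In particular, the bracket is at least $\Pi(\bphi_0)+(\bpi(\bphi_0),\bw)$. So \eqref{kappa} and Young's inequality give
\begin{equation}\label{coer}
\cE(\bw)\ge\tfrac18\big(b_\delta[\bw]+\|\bw\|^2+\|\bw\|_*^2\big)+B(\bphi_0+\bw)-C.
\end{equation}
The sublevel sets of $\cE$ are therefore bounded in $\cV^1$. They are convex and, by Fatou's lemma, closed in $\cV^1$. Hence they are weakly compact in $\cV^1$ and closed in $W$. Thus $\cE$ is proper, convex and lower semicontinuous.

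Define $\bm\ell(t)\in W$ by $\langle\bm\ell,\by\rangle=a_L(\bff,\by)$. Then $\fS\bm\ell=\bff-m(\bff)\one$ and $\|\bm\ell\|_*\le\|\bff\|_{\cV^1}$. Lemma \ref{lem:flow} provides $\bw\in H^1(0,T;W)$ with $\bw(0)=0$ and
\begin{equation}\label{flow}
\bm\ell+\kappa\bw-\bw'\in\partial\cE(\bw),\qquad
\frac{\mathrm d}{\mathrm dt}\cE(\bw)+\|\bw'\|_*^2=(\bm\ell+\kappa\bw,\bw')_*\qquad\text{a.e. in }(0,T).
\end{equation}
The last right-hand side is at most $\frac12\|\bw'\|_*^2+\|\bff\|_{\cV^1}^2+\kappa^2\|\bw\|_*^2$. Put $\bphi=\bphi_0+\bw$. By \eqref{coer} and Gronwall's lemma,
\begin{equation}\label{energy}
\sup_{[0,T]}\big(\Psi_\delta(\bphi)+\|\bphi\|^2+\|\bphi-\bphi_0\|_*^2\big)+\int_0^T\|\partial_t\bphi\|_*^2\dd t\le C.
\end{equation}
This constant depends on $L$, $\delta$ and the data only through a bound for $\Psi_\delta(\bphi_0)+\|\bphi_0\|+\|\bff\|_{L^2(0,T;\cV^1)}$.

\emph{Step 2: the equations.} Set
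\[
\bar\bmu=-\fS\bw'\in L^2(0,T;\cH^1),\qquad \bg=\bar\bmu+\bff-\bpi(\bphi)\in L^2(0,T;\cL).
\]
Fix a time at which \eqref{flow} holds, and let $\bz\in\cV^1$ with $m(\bz)=m_0:=m(\bphi_0)$. Write the subgradient inequality for the increment $s(\bz-\bphi)$, use the convexity of $\Psi_\delta$, divide by $s$ and let $s\downarrow0$. The terms with $\kappa$ cancel, leaving
\[
\Psi_\delta(\bz)-\Psi_\delta(\bphi)+(\bpi(\bphi),\bz-\bphi)\ge(\bm\ell-\bw',\bz-\bphi)_*=(\bff+\bar\bmu,\bz-\bphi).
\]
That is, $\bphi$ minimizes $\Psi_\delta-(\bg,\cdot)$ under the mass constraint. By Lemma \ref{lem:mass} and \eqref{energy}, the function $\lambda=\Lambda(\bg)$ belongs to $L^2(0,T)$, and $\bphi$ minimizes $\Psi_\delta-(\bg+\lambda\one,\cdot)$ over $\cV^1$.

Let $\bmu=\bar\bmu+\lambda\one$. Then \eqref{w1} holds by the definition of $\fS$. Proposition \ref{prop:key} gives \eqref{w2}, \eqref{w3} and $\xi_\Gamma\in\beta_\Gamma(\psi)$. Squaring and integrating \eqref{est}, we obtain $\bphi\in L^2(0,T;\cV^2)$ and $\bxi\in L^2(0,T;\cL)$. Here $\bphi$ is measurable with values in $\cV^2$ by Pettis' theorem, since it is continuous with values in $(\cH^1)'$.
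\end{proof}

\begin{remark}\label{rem:any}
Conversely, consider any weak solution with $\delta>0$. Green's formula and the two inclusions show that, for almost every $t$,
\begin{equation}\label{min}
\bphi(t)\ \text{ minimizes }\ \Psi_\delta-\big(\bmu(t)+\bff(t)-\bpi(\bphi(t)),\cdot\big)\ \text{ over }\cV^1.
\end{equation}
Hence \eqref{est} applies with $\bg=\bmu+\bff-\bpi(\bphi)$. For $0<L<\infty$, equation \eqref{w1} gives $a_L[\bmu]=\|\partial_t\bphi\|_*^2$. If also $m(\bphi_0)\in I_\Gamma$, then \eqref{poinc} and Lemma \ref{lem:mass}(b) with $\lambda=m(\bmu)$ yield
\begin{equation}\label{mu}
\|\bmu(t)\|_{\cH^1}\le C\big(1+\|\partial_t\bphi(t)\|_*+\|\bff(t)\|\big).
\end{equation}
The constant is independent of $\delta$. It is uniform when $L$ and $\sup_t\|\bphi(t)\|$ are bounded and $m(\bphi_0)$ stays in a compact subset of $I_\Gamma$.
\end{remark}

\subsection{Continuous dependence and strong solutions}

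\begin{proof}[Proof of Theorem \ref{thm:cd}]
Let $\bw=\bphi_1-\bphi_2\in H^1(0,T;W)$. Testing the difference of the equations \eqref{w1} with $\fS\bw$ gives $\frac12\frac{\mathrm d}{\mathrm dt}\|\bw\|_*^2=-(\bmu_1-\bmu_2,\bw)$. We substitute \eqref{w2} and \eqref{w3} and apply Green's formula.

The pairing of $\bxi_1-\bxi_2$ with $\bw$ is nonnegative for almost every $t$, by monotonicity. For the boundary term with $\delta=0$, this is seen as follows. The choice $\zeta=0$ in \eqref{w4} shows that $\hbG(\psi_i)\in L^1(\Sigma)$. In the inequality for $\psi_1$, take $\zeta=\psi_2$ on an arbitrary measurable set of times and $\zeta=\psi_1$ elsewhere. Then exchange the indices and add.

By (A3) and \eqref{kappa}, it follows that
\begin{equation}\label{diff}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|\bw\|_*^2+\tfrac12b_\delta[\bw]\le\kappa\|\bw\|_*^2+(\bff_1-\bff_2,\bw).
\end{equation}
The last term is at most $\frac14b_\delta[\bw]+|\bff_1-\bff_2|_\delta^2$, and Gronwall's lemma completes the proof.
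\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
By (A7), $(\bphi_0,0,\bxi_0)$ is a stationary weak solution with source $\bff(0)+\bmu_0$. Apply \eqref{diff} to $\bw=\bphi-\bphi_0$. By (A6) and \eqref{dual}, for $0<t\le s\le T$,
\[
(\bff(t)-\bff(0)-\bmu_0,\bw)\le C\sqrt t\,b_\delta[\bw]^{1/2}+C\|\bw\|_*\le\tfrac12b_\delta[\bw]+s^{-1}\|\bw\|_*^2+Cs.
\]
Gronwall's lemma on $[0,s]$ gives $\|\bphi(s)-\bphi_0\|_*\le Cs$. Now Theorem \ref{thm:cd}, applied to $\bphi(\cdot+s)$ and $\bphi$, yields
\[
\sup_{[0,T-s]}\|\bphi(\cdot+s)-\bphi\|_*^2+\int_0^{T-s}b_\delta[\bphi(\cdot+s)-\bphi]\dd t\le Cs^2.
\]
Hence $\partial_t\bphi\in L^\infty(0,T;W)\cap L^2(0,T;\cV^1)$. Since $\bff\in L^\infty(0,T;\cL)$, the pointwise estimates \eqref{mu} and \eqref{est} give the stated $L^\infty$ bounds for $\bmu$, $\bphi$ and $\bxi$.

Finally, \eqref{w1} is the weak form of
\[
\Delta\mu=\partial_t\varphi,\qquad \dn\mu=(\theta-\mu)/L,\qquad \Delta_\Gamma\theta=\partial_t\psi+(\theta-\mu)/L.
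\]
As $\theta-\mu\in L^2(0,T;H^{1/2}(\Gamma))$, Lemma \ref{lem:ell}(b) gives $\bmu\in L^2(0,T;\cH^2)$.
\end{proof}

\section{Asymptotic limits}\label{sec4}

This section proves Theorem \ref{thm:lim}. All constants are independent of $n$, and $\bg_n=\bmu_n+\bff_n-\bpi(\bphi_n)$.

\subsection{Uniform estimates}

By uniqueness, $\bphi_n$ is the phase field constructed in Section \ref{sec3}. Thus \eqref{energy} holds uniformly in $n$, where $\|\cdot\|_*$ is the norm associated with $L_n$. In particular, $\bphi_n$ is bounded in $L^\infty(0,T;\cV_\delta)$ and $\int_0^Ta_{L_n}[\bmu_n]\dd t\le C$. This proves \eqref{jump}. Since $a_{L_n}[\by]\le C\|\by\|_{\cH^1}^2$ for $\by\in\cH_L$, inequality \eqref{dual} bounds $\partial_t\bphi_n$ in $L^2(0,T;\cH_L')$.

We claim that $\bmu_n$ is bounded in $L^2(0,T;\cH^1)$. For $L<\infty$ this is \eqref{mu}. For $L=\infty$ the two means of $\bmu_n$ must be bounded separately, so we use four competitors in place of two.

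Put $m_\Omega=\langle\varphi_0\rangle_\Omega$ and $m_\Gamma=\langle\psi_0\rangle_\Gamma$. Choose $\eta>0$ and a compact interval $I_0\subset I_\Gamma$ containing $m_\Omega\pm2\eta$ and $m_\Gamma\pm2\eta$. Fix a Lipschitz function $\chi:\overline\Omega\to[0,1]$ with $\chi|_\Gamma=1$ and $|I_0|\langle\chi\rangle_\Omega\le\eta/2$. For $\sigma,\sigma'\in\{-1,1\}$ let
\[
z=(1-\chi)(m_\Omega+2\sigma\eta)+\chi(m_\Gamma+2\sigma'\eta),\qquad z_\Gamma=m_\Gamma+2\sigma'\eta.
\]
These functions take values in $I_0$, so $\Psi_{\delta_n}(\bz)\le C$.

By \eqref{energy} and \eqref{dual} with $\by=(1,0)$ and $\by=(0,1)$, both means of $\bphi_n(t)-\bphi_{0,n}$ are $O(L_n^{-1/2})$, uniformly in $t$. Hence, for large $n$ and all $t$,
\[
\sigma\langle z-\varphi_n\rangle_\Omega\ge\eta,\qquad \sigma'\langle z_\Gamma-\psi_n\rangle_\Gamma\ge\eta.
\]
By \eqref{min}, $(\bmu_n,\bz-\bphi_n)\le C(1+\|\bff_n\|)$. At each time, let $\sigma$ and $\sigma'$ be the signs of $\langle\mu_n\rangle_\Omega$ and $\langle\theta_n\rangle_\Gamma$. The Poincar\'e inequalities in $\Omega$ and on the connected surface $\Gamma$ then give
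\[
\eta\big(|\Omega|\,|\langle\mu_n\rangle_\Omega|+|\Gamma|\,|\langle\theta_n\rangle_\Gamma|\big)\le C\big(1+\|\bff_n\|+a_{L_n}[\bmu_n]^{1/2}\big),
\]
and the claim follows.

Consequently $\bg_n$ is bounded in $L^2(0,T;\cL)$. By \eqref{est}, $\Delta\varphi_n$ and $\xi_n$ are bounded in $L^2(Q)$. If $\delta>0$, then also $\bphi_n$ is bounded in $L^2(0,T;\cV^2)$ and $\xi_{\Gamma,n}$ in $L^2(\Sigma)$.

\subsection{Passage to the limit}

Pass to a subsequence along which all these bounded sequences converge weakly or weakly star. By Lemma \ref{lem:comp}, $\bphi_n\to\bphi$ in $C([0,T];\cL)$. Therefore $\bphi(0)=\bphi_0$, and $\bg_n\rightharpoonup\bg=\bmu+\bff-\bpi(\bphi)$ in $L^2(0,T;\cL)$.

In \eqref{w1}, consider the term $L_n^{-1}(\mu_n-\theta_n,y-y_\Gamma)_{H_\Gamma}$.
\begin{itemize}
\item If $0<L<\infty$, it converges weakly in $L^2(0,T)$ to the corresponding term of $a_L$.
\item If $L=\infty$, it tends to zero by \eqref{jump}.
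\item If $L=0$, it vanishes for $\by\in\cV^1$, and \eqref{jump} shows that $\bmu\in L^2(0,T;\cV^1)$.
\end{itemize}
So \eqref{w1} holds in the limit. Maximal monotone graphs are closed under strong--weak convergence in $L^2$, which gives \eqref{w2}. For $\delta>0$ it gives \eqref{w3} and $\xi_\Gamma\in\beta_\Gamma(\psi)$ as well, and the proof is complete in this case.

Let $\delta=0$. By Green's formula, $\dn\varphi_n\rightharpoonup\dn\varphi$ in $L^2(0,T;H^{-1/2}(\Gamma))$. In this space, therefore,
\[
\xi_{\Gamma,n}-\delta_n\Delta_\Gamma\psi_n=g_{\Gamma,n}-\dn\varphi_n\ \rightharpoonup\ g_\Gamma-\dn\varphi=:\xi_\Gamma,
\]
which is \eqref{w3}. By \eqref{energy}, $\delta_n\bphi_n\to0$ in $L^\infty(0,T;\cV^1)$, so $\xi_{\Gamma,n}\rightharpoonup\xi_\Gamma$ in $L^2(0,T;V_\Gamma')$. Green's formula also gives
\[
(\xi_{\Gamma,n},\psi_n)_{H_\Gamma}\le(g_{\Gamma,n},\psi_n)_{H_\Gamma}-(\Delta\varphi_n,\varphi_n)_H-\|\nabla\varphi_n\|_H^2.
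\]
By weak lower semicontinuity, $\limsup_n\int_\Sigma\xi_{\Gamma,n}\psi_n\le\int_0^T\langle\xi_\Gamma,\psi\rangle\dd t$. Each pair $(\psi_n,\xi_{\Gamma,n})$ satisfies \eqref{w4}. Using Fatou's lemma, we obtain \eqref{w4} in the limit for all $\zeta\in L^2(0,T;V_\Gamma)$.

It remains to consider $\zeta\in L^2(0,T;H^{1/2}(\Gamma))$ with $\hbG(\zeta)\in L^1(\Sigma)$. Choose $\zeta_k\in L^2(0,T;V_\Gamma)$ converging to $\zeta$ in $L^2(0,T;H^{1/2}(\Gamma))$, and set
\[
\tau_k=\|\zeta_k-\zeta\|_{L^2(\Sigma)}+1/k,\qquad \widetilde\zeta_k=J^\Gamma_{\tau_k}\zeta_k\in L^2(0,T;V_\Gamma).
\]
Inequality \eqref{s2} with $r=\zeta$ and $g=0$ gives $\int_\Sigma\hbG(\widetilde\zeta_k)\le\int_\Sigma\hbG(\zeta)+\tau_k/4$. Inequality \eqref{s1} with $v=0$ gives $|J_\tau^\Gamma\zeta-\zeta|^2\le\tau\hbG(\zeta)$, so $\widetilde\zeta_k\to\zeta$ in $L^2(\Sigma)$. A $1$-Lipschitz map fixing $0$ does not increase the Slobodeckij norm. Hence $\widetilde\zeta_k\rightharpoonup\zeta$ in $L^2(0,T;H^{1/2}(\Gamma))$. Testing \eqref{w4} with $\widetilde\zeta_k$ and letting $k\to\infty$ completes the proof of Theorem \ref{thm:lim}. \qed

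\appendix
\section{Appendix}

We state the classical results used above.

\begin{lemma}[{\cite[Theorem 3.6, Lemma 3.3 and Proposition 3.12]{Br}}]\label{lem:flow}
Let $X$ be a real Hilbert space and let $\cE:X\to(-\infty,\infty]$ be proper, convex and lower semicontinuous. Let $\kappa\ge0$, $\ell\in L^2(0,T;X)$ and $w_0\in\dom\cE$. Then there is $w\in H^1(0,T;X)$ with $w(0)=w_0$ and $\ell+\kappa w-w'\in\partial\cE(w)$ a.e. The function $\cE(w(\cdot))$ is absolutely continuous, with derivative $(\ell+\kappa w-w',w')_X$.
\end{lemma}

For $u\in V$ with $\Delta u\in H$, the normal derivative $\dn u\in H^{-1/2}(\Gamma)$ is defined by Green's formula $\langle\dn u,y|_\Gamma\rangle=(\nabla u,\nabla y)_H+(\Delta u,y)_H$, $y\in V$.

\begin{lemma}[Linear elliptic regularity]\label{lem:ell}
Let $u\in V$ with $\Delta u\in H$.
\begin{itemize}
\item[\rm(a)] {\rm(Ne\v{c}as; see \cite[Theorem 4.24]{McL}.)} If $u|_\Gamma\in V_\Gamma$, then $\dn u\in H_\Gamma$ and
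\[
\|\dn u\|_{H_\Gamma}\le C\big(\|\Delta u\|_H+\|u\|_V+\|u|_\Gamma\|_{V_\Gamma}\big).
\]
\item[\rm(b)] {\rm(See \cite[Chapter 2]{Gr}.)} If $u|_\Gamma\in H^{3/2}(\Gamma)$ or $\dn u\in H^{1/2}(\Gamma)$, then $u\in H^2(\Omega)$. If $u_\Gamma\in V_\Gamma$ and $\Delta_\Gamma u_\Gamma\in H_\Gamma$, then $u_\Gamma\in H^2(\Gamma)$, by interior regularity in charts. In each case the $H^2$ norm is bounded by a constant times the sum of the norms in the hypotheses.
\end{itemize}
\end{lemma}

\begin{lemma}[Ehrling, Aubin--Lions--Simon; see \cite{Si}]\label{lem:comp}
Let $X_0\Subset X_1\hookrightarrow X_2$ be Banach spaces. For every $\gamma>0$ there is $C_\gamma$ such that $\|x\|_{X_1}\le\gamma\|x\|_{X_0}+C_\gamma\|x\|_{X_2}$ for all $x\in X_0$. Bounded subsets of $L^\infty(0,T;X_0)\cap H^1(0,T;X_2)$ are relatively compact in $C([0,T];X_1)$.
\end{lemma}

\begin{thebibliography}{99}\small

\bibitem{AW} H. Abels and M. Wilke, Convergence to equilibrium for the Cahn--Hilliard equation with a logarithmic free energy, \emph{Nonlinear Anal.} 67 (2007), 3176--3193.

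\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BS} H. Brezis and G. Stampacchia, Sur la r\'egularit\'e de la solution d'in\'equations elliptiques, \emph{Bull. Soc. Math. France} 96 (1968), 153--180.

\bibitem{CH} J. W. Cahn and J. E. Hilliard, Free energy of a nonuniform system I. Interfacial free energy, \emph{J. Chem. Phys.} 28 (1958), 258--267.

\bibitem{CC} L. Calatroni and P. Colli, Global solution to the Allen--Cahn equation with singular potentials and dynamic boundary conditions, \emph{Nonlinear Anal.} 79 (2013), 12--27.

\bibitem{CF} P. Colli and T. Fukao, Equation and dynamic boundary condition of Cahn--Hilliard type with singular potentials, \emph{Nonlinear Anal.} 127 (2015), 413--433.

\bibitem{CFL} P. Colli, T. Fukao and K. F. Lam, Permeability parameter asymptotics in a Cahn--Hilliard system with third type transmission conditions, arXiv:2608.23097.

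\bibitem{CFS1} P. Colli, T. Fukao and L. Scarpa, The Cahn--Hilliard equation with forward-backward dynamic boundary condition via vanishing viscosity, \emph{SIAM J. Math. Anal.} 54 (2022), 3292--3315.

\bibitem{CFS2} P. Colli, T. Fukao and L. Scarpa, A Cahn--Hilliard system with forward-backward dynamic boundary condition and non-smooth potentials, \emph{J. Evol. Equ.} 22 (2022), Paper No. 89.

\bibitem{CFW} P. Colli, T. Fukao and H. Wu, On a transmission problem for equation and dynamic boundary condition of Cahn--Hilliard type with nonsmooth potentials, \emph{Math. Nachr.} 293 (2020), 2051--2081.

\bibitem{CV} P. Colli and A. Visintin, On a class of doubly nonlinear evolution equations, \emph{Comm. Partial Differential Equations} 15 (1990), 737--756.

\bibitem{GK} H. Garcke and P. Knopf, Weak solutions of the Cahn--Hilliard system with dynamic boundary conditions: a gradient flow approach, \emph{SIAM J. Math. Anal.} 52 (2020), 340--369.

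\bibitem{GKS} A. Giorgini, P. Knopf and J. Stange, Regularity of a bulk-surface Cahn--Hilliard model driven by Leray velocity fields, arXiv:2506.18617.

\bibitem{GMS} G. R. Goldstein, A. Miranville and G. Schimperna, A Cahn--Hilliard model in a domain with non-permeable walls, \emph{Phys. D} 240 (2011), 754--766.

\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{KNP} N. Kenmochi, M. Niezg\'odka and I. Paw{\l}ow, Subdifferential operator approach to the Cahn--Hilliard equation with constraint, \emph{J. Differential Equations} 117 (1995), 320--356.

\bibitem{KLLM} P. Knopf, K. F. Lam, C. Liu and S. Metzger, Phase-field dynamics with transfer of materials: the Cahn--Hilliard equation with reaction rate dependent dynamic boundary conditions, \emph{ESAIM Math. Model. Numer. Anal.} 55 (2021), 229--282.

\bibitem{KS} P. Knopf and J. Stange, Strong well-posedness and separation properties for a bulk-surface convective Cahn--Hilliard system with singular potentials, \emph{J. Differential Equations} 439 (2025), 113408.

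\bibitem{LMTV} H. Lavenant, L. Monsaingeon, L. Tamanini and D. Vorotnikov, Convex functions defined on metric spaces are pulled back to subharmonic ones by harmonic maps, arXiv:2107.09589.

\bibitem{LW} C. Liu and H. Wu, An energetic variational approach for the Cahn--Hilliard equation with dynamic boundary condition: model derivation and mathematical analysis, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 167--247.

\bibitem{LvWu} M. Lv and H. Wu, On the Cahn--Hilliard equation with kinetic rate dependent dynamic boundary conditions and non-smooth potentials: well-posedness and asymptotic limits, \emph{Interfaces Free Bound.} 27 (2025), 177--234; arXiv:2402.04965.

\bibitem{MMS} D. Matthes, R. J. McCann and G. Savar\'e, A family of nonlinear fourth order equations of gradient flow type, \emph{Comm. Partial Differential Equations} 34 (2009), 1352--1397.

\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

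\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\end{thebibliography}
\end{document}
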